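# A short proof of the Frei–Perkins lower bound for range-$R$ bond percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frei and Perkins proved that the critical probability of range-$R$ bond percolation on $\mathbb Z^d$, $d=2,3$, satisfies $Vp_c-1\ge\theta R^{1-d}$, where $V$ is the degree. We give a short, self-contained proof. It treats both dimensions and all $R$ at once, and it gives explicit constants. It consists of four elementary estimates on one subcritical cluster, combined by the Markov and Cauchy–Schwarz inequalities.

## 1. Introduction

Fix $R\in\mathbb N$, and join $x,y\in\mathbb Z^d$ by an edge when $0<\|x-y\|_\infty\le R$. Every vertex has degree
$$V=(2R+1)^d-1.$$
Each edge is open with probability $p$ and closed otherwise, independently of the others. Let $C$ be the set of vertices joined to $0$ by open paths, and let
$$p_c=\inf\{p:\mathbb P_p(|C|=\infty)>0\}.$$

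**Theorem.** *For $d=2,3$ and every $R\in\mathbb N$,*
$$Vp_c-1\ \ge\ \frac{\theta_d}{R^{d-1}},\qquad\text{where }\theta_2=10^{-3}\text{ and }\theta_3=10^{-5}.$$

### Previous results

Penrose [11] proved that $Vp_c\to1$ as $R\to\infty$. The theorem above, with unspecified constants $\theta_d>0$, is the main result of Frei and Perkins [6]. (They rescale the vertex set to $\mathbb Z^d/R$, which does not change the graph.) Hong [8] proved an upper bound of the same order, so the exponent $d-1$ is optimal. In higher dimensions, van der Hofstad and Sakai [7] found the asymptotics of $Vp_c-1$ for $d>6$, and Hong [9] proved lower bounds of the conjectured order for $d=4,5,6$.

The only earlier proof of the theorem that I know is the original one. Adapting ideas of Bramson, Durrett and Swindle [4], it follows an SIR epidemic with $Vp>1$ through time and couples it to a branching random walk. It needs a survival estimate and a hitting estimate for that walk. The hitting estimate is proved by contradiction, using convergence to super-Brownian motion, a modulus of continuity for ancestral paths, and a semilinear elliptic equation. For $d=2$, a further argument with the local central limit theorem removes a logarithmic loss.

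### What is new

The proof and the explicit constants are new. The proof uses none of the tools just listed and quotes no theorem about percolation or branching processes. All citations are for context or credit.

The main simplification is to write $Vp_c=1+\varepsilon$ and work at the *reflected* parameter $Vp=1-\varepsilon$. There, sums over all walks converge, so simply counting walks confines most of the expected mass of $C$ to about $\varepsilon^{-d/2}$ cubes of side $R$. Yet $p$ is close enough to $p_c$ that the second moment of this confined mass is at least of order $\varepsilon^{-3}$. Each cube is a clique, so by Cauchy–Schwarz the expected number of adjacent pairs in $C$ is at least of order $\varepsilon^{-3+d/2}$. An edge count shows that this number is $O(V)$, and the theorem follows. Cauchy–Schwarz replaces the cube-by-cube hitting estimates of [6], and no logarithm appears when $d=2$.

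## 2. Four estimates

Throughout, $d\in\{2,3\}$, so $V\ge8$. Put
$$\varepsilon=Vp_c-1.$$
There are at most $V(V-1)^{n-1}$ self-avoiding paths of length $n$ from $0$, each open with probability $p^n$. Hence $p_c\ge1/(V-1)$, and so $\varepsilon>1/V$. If $\varepsilon>1/5$ the theorem holds, so assume $\varepsilon\le1/5$.

From now on we fix
$$p=\frac{1-\varepsilon}{V},\qquad \chi=\mathbb E|C|.$$
Since $\varepsilon>1/V$, we have
$$p\le\frac1{V+1}.\tag{1}$$
Write $|x|$ for the Euclidean norm. An edge *touches* a set if at least one of its endpoints lies in the set. Let $W$ be the number of ordered pairs $(x,y)\in C\times C$ such that $x=y$ or $xy$ is an edge, whether open or closed.

**Lemma.**

* **(a)** $\chi<\infty$ *and* $\displaystyle\mathbb E\sum_{x\in C}|x|^2\le 3R^2/\varepsilon^2$.
* **(b)** $\chi\ge 7/(16\varepsilon)$.
* **(c)** $\mathbb E\big[1-e^{-h|C|}\big]\le\sqrt{2h}$ *for every* $h>0$.
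* **(d)** $\mathbb EW\le 2/p$.

**Proof of (a): counting walks.** Every vertex of $C$ is the endpoint of an open self-avoiding path from $0$. Let $(S_k)$ be simple random walk on the graph, started at $0$. Bounding the sum over self-avoiding paths by the sum over all walks gives
$$\mathbb P(x\in C)\le\sum_{k\ge0}(Vp)^k\,\mathbb P(S_k=x)=\sum_{k\ge0}(1-\varepsilon)^k\,\mathbb P(S_k=x).$$
Summing over $x$ gives $\chi\le1/\varepsilon$. The steps of the walk are independent, centred, and of squared length at most $3R^2$, so $\mathbb E|S_k|^2\le3R^2k$. The second claim now follows from $\sum_k k(1-\varepsilon)^k\le\varepsilon^{-2}$. ∎

**Proof of (b): sprinkling.** Let $0<q<1/(V\chi)$. Mark each edge with probability $q$, independently of everything else. The edges that are open or marked form a percolation with parameter $p+(1-p)q$. Its cluster at $0$ is $\bigcup_{j\ge0}D_j$, where $D_0=C$ and $D_{j+1}$ is the union of the open clusters that lie outside $U_j=D_0\cup\dots\cup D_j$ and are joined to $D_j$ by a marked edge.

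To find $D_0,\dots,D_j$, we inspect only the states (open or closed) of edges touching $U_j$ and the marks of edges touching $U_{j-1}$, where $U_{-1}=\emptyset$. Condition on $D_0,\dots,D_j$. Each of the at most $V|D_j|$ edges from $D_j$ to a vertex $y\notin U_j$ is still marked with probability $q$. No open edge leaves $U_j$, so the open cluster of $y$ uses only uninspected edges. It is therefore independent of that mark, and its mean size is at most $\chi$. Thus
$$\mathbb E|D_{j+1}|\le qV\chi\,\mathbb E|D_j|.$$
As $qV\chi<1$, the set $\bigcup_jD_j$ has finite mean size, and so $p_c\ge p+(1-p)q$. Letting $q\uparrow1/(V\chi)$ and using $p\le1/8$, we get
$$\chi\ge\frac{1-p}{V(p_c-p)}=\frac{1-p}{2\varepsilon}\ge\frac7{16\varepsilon}.\qquad∎$$

**Proof of (c): a ghost field.** Colour each vertex green with probability $1-e^{-h}$, independently of everything else. Then
$$m:=\mathbb E\big[1-e^{-h|C|}\big]=\mathbb P(C\text{ contains a green vertex}).$$
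Let $N$ be the number of neighbours of $0$ whose open cluster, in the graph with $0$ deleted, contains a green vertex. By translation invariance, $\mathbb EN\le Vm$.

The cluster $C$ has no green vertex exactly when $0$ is not green and the edges from $0$ to these $N$ neighbours are all closed. The set of these neighbours is independent of the colour of $0$ and of the edges at $0$. By Jensen's inequality,
$$1-m=e^{-h}\,\mathbb E\big[(1-p)^N\big]\ge e^{-h}(1-p)^{Vm}\ge e^{-h-m}.$$
The last step uses (1), which gives $(1-p)^{-V}\le(1+1/V)^V\le e$. Therefore
$$m+\tfrac12m^2\le-\log(1-m)\le h+m,$$
and so $m\le\sqrt{2h}$. ∎

**Proof of (d): counting edges.** Whether a given edge touches $C$ does not depend on the state of that edge, because a shortest open path from $0$ to its set of endpoints does not use it. Summing over edges,
$$\mathbb E\,\#\{\text{open edges touching }C\}=p\,\mathbb E\,\#\{\text{edges touching }C\}.$$
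Since $C$ is connected, at least $|C|-1$ open edges touch it. The number of edges with both endpoints in $C$ is $\frac12(W-|C|)$, so exactly $V|C|-\frac12(W-|C|)$ edges touch $C$. All these expectations are finite by (a), and we obtain
$$\chi-1\le p\big(V+\tfrac12\big)\chi-\tfrac p2\,\mathbb EW\le\chi-\tfrac p2\,\mathbb EW,$$
again by (1). Hence $\mathbb EW\le2/p$. ∎

## 3. Proof of the theorem

Let
$$r=\frac{4R}{\sqrt\varepsilon},\qquad X=\big|C\cap[-r,r)^d\big|.$$
We bound $\mathbb EX^2$ from below and from above.

**Lower bound.** Every $x\notin[-r,r)^d$ has $|x|\ge r$. By (a) and (b),
$$\mathbb EX\ge\chi-\frac1{r^2}\,\mathbb E\sum_{x\in C}|x|^2\ge\frac7{16\varepsilon}-\frac3{16\varepsilon}=\frac1{4\varepsilon}.$$
Apply the inequality $t\le1-e^{-t}+t^2/2$, valid for $t\ge0$, with $t=hX$. Since $X\le|C|$, part (c) gives
$$\mathbb EX\le\sqrt{2/h}+\frac h2\,\mathbb EX^2.$$
Choose $h=128\varepsilon^2$, so that $\sqrt{2/h}=1/(8\varepsilon)$. The last two displays yield
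$$\mathbb EX^2\ge\frac1{512\,\varepsilon^3}.\tag{2}$$

**Upper bound.** Cover $[-r,r)^d$ by $K=\lceil8/\sqrt\varepsilon\,\rceil^d\le9^d\varepsilon^{-d/2}$ disjoint half-open cubes $Q_1,\dots,Q_K$ of side $R$. Two vertices in the same cube are equal or adjacent. By Cauchy–Schwarz,
$$X^2\le K\sum_{i=1}^K|C\cap Q_i|^2\le KW.$$
By (d) and $\varepsilon\le1/5$, we have $\mathbb EW\le2V/(1-\varepsilon)\le\frac52V$. Hence
$$\mathbb EX^2\le\tfrac52\cdot9^d\,\varepsilon^{-d/2}\,V.\tag{3}$$

**Conclusion.** Comparing (2) and (3) gives
$$\varepsilon^{-(6-d)/2}\le1280\cdot9^d\,V.\tag{4}$$
Since $V\le(3R)^d$, the right side is at most $1280\,(27R)^d$. Using $1280<36^2$ and $1280<11^3$, we find
$$\varepsilon^{-1}\le36\cdot27R<10^3R\quad(d=2),\qquad\qquad\varepsilon^{-1}\le(11\cdot27R)^2<10^5R^2\quad(d=3).$$
As $\varepsilon=Vp_c-1$, this proves the theorem. ∎

## 4. Remarks

**Sources of the ideas.** Each of the four estimates has a classical origin.

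* Part (a) is standard path counting.
* Part (b) is, up to the factor $1-p$, the mean-field bound on the susceptibility due to Aizenman and Newman [3].
* Part (c) is the familiar square-root bound for the total progeny of a critical branching process. Here it is derived directly, with a ghost field of the kind used by Aizenman and Barsky [1].
* The identity behind (d) is the Wald-type balance between open and closed edges exploited by Aizenman, Kesten and Newman [2].

The quantity $W$ is a static version of the interference term of Frei and Perkins. The idea that a large, confined population must interfere with itself comes from [4, 6]. The comparison of (2) with (3) is in the spirit of the hyperscaling arguments showing that mean-field exponents are impossible when $d<6$; see [5, 12] and also [10].

**The village model.** The same proof applies to the graph on $\mathbb Z^d\times\{1,\dots,n\}$, with $d=2,3$ and $n\ge2$, in which distinct vertices are adjacent when their $\mathbb Z^d$-coordinates are equal or nearest neighbours. This graph is transitive, of degree $V=(2d+1)n-1$. Measure positions by the $\mathbb Z^d$-coordinate and replace $R$ by $1$. Each half-open unit cube then contains exactly one village, which is a clique, so the proof of (4) is unchanged. It gives $Vp_c-1\ge c\,n^{-2/(6-d)}$ for an absolute constant $c>0$. In [6], an analogue of the theorem for this model is attributed to work of Neuman and Zheng that was then in preparation.
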